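\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathscr O}
\newcommand{\LL}{\mathscr L}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fl}{Fl}

\title[Schubert varieties in unseparated flag varieties]{The Cohen--Macaulay property of Schubert varieties in unseparated flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schubert varieties in projective homogeneous spaces $G/P$ of characteristic $p$, where the group scheme $P$ need not be reduced. For $G$ simply laced we determine all $P$ for which every Schubert variety is Cohen--Macaulay. We then show that normalization does not restore this property: in every positive characteristic there are normal Schubert varieties for $\SL_n$ which are not Cohen--Macaulay. We also compute the canonical divisor of an arbitrary normalized Schubert variety. This leads to examples in type $D$ which are Fano, locally factorial and terminal, but not Cohen--Macaulay.
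\end{abstract}

\maketitle

\section{Introduction}

Over the complex numbers, a projective variety homogeneous under a simple group $G$ is a flag variety. Over a field of characteristic $p$ there are more such varieties, because the stabilizer $P$ of a point can be a non-reduced group scheme. The simplest example is the hypersurface $\sum x_i^py_i=0$ in $\PP^{n-1}\times\PP^{n-1}$. Following \cite{HL}, the quotients $G/P$ are called varieties of \emph{unseparated flags}. They are smooth, and the orbits of a Borel subgroup pave them by affine cells. The subject of this paper is the singularities of the closures of these cells, the \emph{Schubert varieties}.

If $P$ is reduced, then Schubert varieties are normal and Cohen--Macaulay in every characteristic, see \cite{Ra} and \cite[Theorem 3.2.2, Corollary 3.4.4]{BK}. For non-reduced $P$ it is easy to see that normality fails: the hypersurface above contains the non-normal Schubert surface $x_1^py_1+x_2^py_2=0$. Two questions remain. For which $P$ are the Schubert varieties Cohen--Macaulay? Are their normalizations always Cohen--Macaulay? As far as we know, neither question has been settled before. We answer the first one for all simply laced groups, and we answer the second one in the negative.

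In the first part of the paper we construct a resolution of any Schubert variety and use it to find the canonical divisor of its normalization (Theorem \ref{thm:canonical}). In the second part we prove the classification (Theorem \ref{thm:classification}). Apart from the ordinary flag varieties, only one series has all its Schubert varieties Cohen--Macaulay. It consists of the Frobenius pull-backs of the flag varieties of $\SL_n$ fibered over a projective space. The third part is about normalizations. We exhibit a family of normal Schubert varieties for $\SL_n$ and determine the depth of each member (Theorem \ref{thm:normal}). The difference between dimension and depth can be arbitrarily large, and for $p\geq 3$ it is already positive for a fivefold. It follows that in large unseparated two-step flag varieties almost no Schubert variety has a Cohen--Macaulay normalization (Corollary \ref{cor:most}). Finally, we show in type $D$ that the property can fail even when the normalization is locally factorial and terminal (Theorem \ref{thm:terminal}).

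\medskip
Let us place these results among earlier ones. Parabolic subgroup schemes were classified by Wenzel \cite{We}, for $p\geq5$ and for simply laced groups. Lauritzen showed that unseparated flag varieties are in general not Frobenius split \cite{La1}, so the usual proofs for Schubert varieties do not apply. He also showed that Kodaira vanishing can fail on them \cite{La2}, and he described their Chow rings in terms of Schubert cycles \cite{La3}. Kov\'acs \cite{Ko} and Totaro \cite{To} took cones over such varieties to obtain canonical and terminal singularities which are not Cohen--Macaulay. Terminal examples of smaller dimension, for large $p$, were found by Yasuda \cite{Ya} among wild quotients. A failure of normality also occurs for certain Schubert varieties in affine flag varieties \cite{HLR}. In that setting the normalizations are Cohen--Macaulay, see \cite{FHLR}, in contrast with what we prove here.

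\section{Notation}\label{sec:notation}

We fix the following notation.

\begin{itemize}
\item $\kk$ is an algebraically closed field of characteristic $p>0$.
\item $G$ is a simple, simply connected group over $\kk$, with Borel subgroup $B$, maximal torus $T$, Weyl group $W$ and set of simple roots $\Delta$. We use the split $\mathbb F_p$-structure of $G$.
\item For a power $q$ of $p$, the endomorphism $F_q$ of a variety defined over $\mathbb F_p$ raises the coordinates to the $q$-th power.
\item $P^\alpha\supset B$ is the maximal reduced parabolic subgroup attached to $\alpha\in\Delta$, and $\omega_\alpha$ is the fundamental weight.
\item $h:\Delta\to\Z_{\geq0}\cup\{\infty\}$ is a function, called the \emph{height}. A simple root is \emph{marked} if its height is finite, and then $q_\alpha=p^{h(\alpha)}$. For a positive root $\beta$ we let $h(\beta)$ be the minimum of $h$ on the support of $\beta$.
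\item $P=\bigcap_{\alpha\text{ marked}}F_{q_\alpha}^{-1}(P^\alpha)$, where preimages and intersections are scheme-theoretic. Its reduced subgroup is $P_\red=\bigcap_{\alpha\text{ marked}}P^\alpha$.
\item $W_Q$ is the Weyl group of a parabolic subgroup $Q$, and $W^Q$ is the set of shortest representatives of $W/W_Q$. We write $W^P$ for $W^{P_\red}$.
\item $X_w\subset G/P_\red$ is the ordinary Schubert variety, $X^P_w\subset G/P$ is the closure of $BwP/P$ with its reduced structure, and $N^P_w$ is the normalization of $X^P_w$.
\item $E_i$ is the span of the first $i$ vectors of the standard basis $e_1,\dots,e_n$ of $\kk^n$.
\end{itemize}

The intersection of $P$ with the root subgroup $U_{-\beta}$, $\beta>0$, is the kernel of $F_{p^{h(\beta)}}$ on $U_{-\beta}$, or all of $U_{-\beta}$ if $h(\beta)=\infty$. By \cite{We}, if $G$ is simply laced or $p\geq5$, then every subgroup scheme containing $B$ is of the above form.

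The variety $G/P$ is the orbit of the base point in $\prod_{\alpha\text{ marked}}G/P^\alpha$, where $G$ acts on the factor $G/P^\alpha$ through $F_{q_\alpha}$. Let $\LL_\alpha$ be the restriction to $G/P$ of the ample generator of the Picard group of this factor. The quotient map
\[
\varphi:G/P_\red\to G/P,\qquad (x_\alpha)\mapsto (F_{q_\alpha}(x_\alpha)),
\]
is a finite equivariant homeomorphism, and $X^P_w=\varphi(X_w)$. Hence we have the following rule.

\begin{itemize}
\item[($*$)] In a product of affine charts defined over $\mathbb F_p$, the coordinate ring of $X^P_w$ is the subring of the coordinate ring of $X_w$ generated by the $q_\alpha$-th powers of the coordinates on $G/P^\alpha$, for all marked $\alpha$.
\end{itemize}

Since $X_w$ is defined over $\mathbb F_p$, adding a constant to $h$ does not change the varieties $X^P_w$. In particular, $X^P_w\simeq X_w$ if all marked roots have the same height.

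\section{The canonical divisor}\label{sec:canonical}

Let $h_1<\dots<h_r$ be the finite values of $h$. Put $Q_0=G$ and $Q_t=\bigcap_{h(\alpha)\leq h_t}P^\alpha$, so that $Q_r=P_\red$. An element $w\in W^P$ has a length-additive factorization
\[
w=w_1\cdots w_r,\qquad w_t\in W_{Q_{t-1}}\cap W^{Q_t}.
\]
Concatenating reduced words of the factors, we obtain a reduced word $w=s_{\delta_1}\cdots s_{\delta_\ell}$ with $\delta_i\in\Delta$. We set
\[
\beta_i=s_{\delta_1}\cdots s_{\delta_{i-1}}\delta_i,\qquad q(i)=p^{h_t}\ \text{ if the $i$-th letter belongs to $w_t$.}
\]

Let $P_i$ be the minimal reduced parabolic subgroup attached to $\delta_i$. Define $Z^P$ as the quotient of $P_1\times\dots\times P_\ell$ by the action of $B^\ell$ given by
\[
g_1\mapsto g_1b_1,\qquad g_i\mapsto F_{q(i)/q(i-1)}(b_{i-1})^{-1}\,g_i\,b_i\quad(i\geq2).
\]
It is an iterated $\PP^1$-bundle, and the divisors $\partial_iZ^P=\{g_i\in B\}$ come from sections of the successive bundles. Therefore they form a basis of the Picard group. Omitting the Frobenius maps gives the usual Bott--Samelson--Demazure--Hansen variety $Z$, with divisors $\partial_iZ$. There is a finite bijective morphism
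\[
\psi:Z\to Z^P,\qquad [g_1,\dots,g_\ell]\mapsto[F_{q(1)}(g_1),\dots,F_{q(\ell)}(g_\ell)].
\]
It satisfies $\psi^*\partial_iZ^P=q(i)\,\partial_iZ$, so $\psi^*$ is injective on Picard groups. The complements of the boundary divisors are affine spaces, and on them $\psi$ has the form $(t_i)\mapsto(t_i^{q(i)})$.

\begin{lemma}\label{lem:resolution}
The composition $Z\to X_w\to X^P_w$ factors through $\psi$, and the induced map $Z^P\to X^P_w$ is birational.
\end{lemma}

\begin{proof}
For a marked root $\alpha$ consider the map
\[
Z^P\to G/P^\alpha,\qquad [g_1,\dots,g_\ell]\mapsto \prod_{i:\ q(i)\leq q_\alpha}F_{q_\alpha/q(i)}(g_i)\cdot P^\alpha .
\]
It is well defined, because the elements $b_i$ cancel, except for the last one, which lies in $P^\alpha$. If $q(i)>q_\alpha$, then $P_i\subset P^\alpha$. Thus the composition of this map with $\psi$ sends $[g_1,\dots,g_\ell]$ to $F_{q_\alpha}(g_1\cdots g_\ell)P^\alpha$. This gives the factorization.

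Suppose the $i$-th letter belongs to $w_t$. Then $t_i$ is the pull-back of a coordinate on the cell of $w_1\cdots w_t$ in $G/Q_t$. So it is a rational function in the coordinates of the factors $G/P^\alpha$ with $q_\alpha\leq q(i)$. By ($*$), the function $t_i^{q(i)}$ belongs to the function field of $X^P_w$. These functions generate the function field of $Z^P$.
\end{proof}

We obtain a resolution $f:Z^P\to N^P_w$. It maps the open cell of $Z^P$ bijectively, hence isomorphically, onto the smooth variety $BwP/P$. The complement of this affine space in $N_w^P$ is the union of the \emph{Schubert divisors}, which correspond bijectively to those of $X_w$. They generate the class group of $N^P_w$. Each of them is the image of exactly one $\partial_iZ^P$, and we denote it by $D_i$. The remaining $\partial_iZ^P$ are the exceptional divisors of $f$.

We use the following form of the Chevalley formula \cite[Proposition 4.1]{KRW}. For a weight $\lambda$ and $j\leq\ell$, the pull-back of the line bundle $G\times^B\kk_{-\lambda}$ under the map $Z\to G/B$, $[g_1,\dots,g_\ell]\mapsto g_1\cdots g_jB$, has the class
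\begin{equation}\label{eq:chevalley}
-\sum_{i\leq j}\langle s_{\delta_1}\cdots s_{\delta_j}\lambda,\beta_i^\vee\rangle\,\partial_iZ .
\end{equation}
It is stated there over $\mathbb C$. It holds over $\kk$ as well, since all the data are defined over $\Z$, where the $\partial_iZ$ still form a basis of the Picard group.

\begin{theorem}\label{thm:canonical}
Let
\[
m_i=\sum_{j=i}^\ell\frac{q(j)}{q(i)}\,\langle\beta_j,\beta_i^\vee\rangle .
\]
In the Picard group of $Z^P$ we have
\[
K_{Z^P}=-\sum_{i=1}^\ell m_i\,\partial_iZ^P,\qquad
f^*\LL_\alpha=-\sum_{i=1}^\ell\frac{q_\alpha}{q(i)}\,\langle w\omega_\alpha,\beta_i^\vee\rangle\,\partial_iZ^P .
\]
Consequently $K_{N^P_w}=-\sum m_iD_i$, where the sum is over the Schubert divisors.
\end{theorem}

\begin{proof}
It suffices to check the two displayed formulas after applying $\psi^*$. The bundle $\varphi^*\LL_\alpha$ has weight $q_\alpha\omega_\alpha$. So the second formula is \eqref{eq:chevalley} with $j=\ell$.

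Let $\tau_j^P$ and $\tau_j$ be the classes of the relative tangent bundles of the $j$-th $\PP^1$-bundles in $Z^P$ and $Z$. Both are associated with the same character of the $j$-th factor of $B^\ell$, and $\psi$ is induced by $F_{q(j)}$ on that factor. Hence $\psi^*\tau^P_j=q(j)\tau_j$. By \eqref{eq:chevalley} with $\lambda=\delta_j$,
\[
\tau_j=\sum_{i\leq j}\langle\beta_j,\beta_i^\vee\rangle\,\partial_iZ .
\]
Since $K_{Z^P}=-\sum_j\tau^P_j$, the first formula follows. Pushing it forward by $f$ gives the last assertion.
\end{proof}

\begin{remark}\rm
For reduced $P$ the canonical divisor and its pull-back to $Z$ were described in \cite[Theorem 3.3, Corollary 4.2]{KRW}. In that case $m_i=1-\langle w\rho,\beta_i^\vee\rangle\geq2$, where $\rho$ is half the sum of the positive roots. For non-reduced $P$ the numbers $m_i$ depend on $p$ and can be negative, see Section \ref{sec:D}.
\end{remark}

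\section{Restriction to Levi subgroups}\label{sec:levi}

From now on $G$ is simply laced. Let $J\subset\Delta$ be connected. Let $P_J=L\cdot U_J$ be the corresponding reduced parabolic subgroup with its Levi decomposition, and let $L'=[L,L]$. Denote by $W_J$ the Weyl group of $L$.

\begin{proposition}\label{prop:levi}
Let $y\in W$ be the shortest element of $W_Jy$. Let $P'\subset L'$ be the parabolic subgroup scheme with heights $h'(\alpha)=h(y^{-1}\alpha)$, $\alpha\in J$. Then, for every $u\in W_J$, an open subset of $X^P_{uy}$ is a Zariski locally trivial bundle of affine spaces over $X^{P'}_u$.
\end{proposition}

\begin{proof}
The roots $y^{-1}\alpha$, $\alpha\in J$, are positive. So the stabilizer $L'\cap yPy^{-1}$ contains $B\cap L'$, and by \cite{We} it is given by a height function. Intersecting it with the root subgroups $U_{-\alpha}$ shows that this function is $h'$. Thus the orbit $C=LyP/P$ is isomorphic to $L'/P'$.

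Choose a dominant cocharacter of $T$ with centralizer $L$. The orbit $C$ is a component of its fixed locus in $G/P$. The attracting set of $C$ is $O=P_JyP/P$, and the fibers of the limit map $\pi:O\to C$ are the $U_J$-orbits. Indeed, these statements are well known for $G/P_\red$, and they are carried over by the equivariant homeomorphism $\varphi$. Since $G/P$ is smooth, $\pi$ is a Zariski locally trivial bundle of affine spaces by \cite{BB}.

We have $B=U_J\cdot(B\cap L)$, so $BuyP/P$ is the preimage under $\pi$ of the cell of $u$. Taking closures in $O$, we get $X^P_{uy}\cap O=\pi^{-1}(X^{P'}_u)$. This set is open in $X^P_{uy}$, because $O$ is open in its closure.
\end{proof}

We call a triple of positive roots $(\gamma_1,\gamma_2,\gamma_3)$ an \emph{$A_3$-triple} if
\[
\langle\gamma_1,\gamma_2^\vee\rangle=\langle\gamma_2,\gamma_3^\vee\rangle=-1,\qquad\langle\gamma_1,\gamma_3^\vee\rangle=0 .
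\]

\begin{corollary}\label{cor:triple}
Let $(\gamma_1,\gamma_2,\gamma_3)$ be an $A_3$-triple, and let $P'\subset\SL_4$ have heights $h(\gamma_1)$, $h(\gamma_2)$, $h(\gamma_3)$. If all Schubert varieties of $G/P$ are Cohen--Macaulay, then so are all Schubert varieties of $\SL_4/P'$.
\end{corollary}

\begin{proof}
The roots in the linear span of the $\gamma_i$ form an irreducible simply laced system of rank three. So it has type $A_3$, and the $\gamma_i$ are a basis of it. By \cite[Ch.~VI, \S1.7, Proposition 24]{Bou} this basis extends to a basis of the whole root system. Hence there is $y\in W$ such that $J=\{y\gamma_1,y\gamma_2,y\gamma_3\}$ is contained in $\Delta$. Since the $\gamma_i$ are positive, $y$ is shortest in $W_Jy$. Now apply Proposition \ref{prop:levi}.
\end{proof}

\section{Spaces with Cohen--Macaulay Schubert varieties}\label{sec:classification}

\subsection{Rank three}

All the obstructions that we need come from one family of toric rings.

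\begin{lemma}\label{lem:toric}
Let $a\leq b<c$ be powers of $p$. The ring
\[
C(a,b,c)=\kk[\,x^a,\,(tx)^a,\,y^b,\,(ty)^b,\,t^c\,]\subset\kk[x,y,t]
\]
is not Cohen--Macaulay.
\end{lemma}

\begin{proof}
The ring is finite over the polynomial ring $C_0=\kk[x^a,y^b,t^c]$. If it were Cohen--Macaulay, it would be a projective $C_0$-module. The monomials whose $t$-degree is congruent to $b$ modulo $c$ span a direct summand. This summand has the form $t^bI$, where $I\subset C_0$ is an ideal. It is a proper ideal, since $t^b\notin C(a,b,c)$, and it contains $x^b$ and $y^b$. A proper ideal of height at least two is not projective.
\end{proof}

\begin{lemma}\label{lem:SL4}
Let $G=\SL_4$, and let $\eta_1,\eta_2,\eta_3$ be the heights of the simple roots. Assume that
\[
\text{\rm(a)}\quad \eta_2<\eta_3<\infty\qquad\text{or}\qquad\text{\rm(b)}\quad\max(\eta_1,\eta_3)<\eta_2<\infty .
\]
Then some Schubert variety of $G/P$ is not Cohen--Macaulay.
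\end{lemma}

\begin{proof}
Put $q_i=p^{\eta_i}$. The points of $G/P_\red$ are flags $V_1\subset V_2\subset V_3\subset\kk^4$, where $V_1$ is omitted if $\eta_1=\infty$. We apply ($*$) in the chart where each $V_i$ is a graph over $E_i$.

(a) Take the Schubert variety $\{E_2\subset V_3\}$. Put $e=e_3+te_4$. Its points in the chart are
\[
V_3=E_2+\langle e\rangle,\qquad V_2=\langle e_1+xe,\ e_2+ye\rangle,\qquad V_1=\langle e_1+ze_2+x'e\rangle,
\]
where $x'=x+zy$. The ring given by ($*$) is generated by
\[
t^{q_3};\qquad x^{q_2},\ (tx)^{q_2},\ y^{q_2},\ (ty)^{q_2};\qquad z^{q_1},\ x'^{\,q_1},\ (tx')^{q_1}.
\]
If $\eta_1=\infty$, the last three generators are absent, and we get $C(q_2,q_2,q_3)$. If $\eta_2\leq \eta_1<\infty$, the last two are redundant, and we get $C(q_2,q_2,q_3)[z^{q_1}]$. If $\eta_1<\eta_2$, then $x^{q_2}$ and $(tx)^{q_2}$ are redundant. Using $x'$ as a coordinate in place of $x$, we get $C(q_1,q_2,q_3)[z^{q_1}]$.

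(b) By symmetry we may assume $\eta_1\leq \eta_3$. Take the Schubert variety $\{E_1\subset V_2\subset E_3\}$. Its points in the chart are
\[
V_2=\langle e_1,\ e_2+te_3\rangle,\qquad V_1=\langle e_1+x(e_2+te_3)\rangle,\qquad V_3=\langle e_1,\ e_2-tye_4,\ e_3+ye_4\rangle .
\]
The ring given by ($*$) is $C(q_1,q_3,q_2)$.

In all cases we conclude by Lemma \ref{lem:toric}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $G$ be simply laced and let $P\supset B$ be any subgroup scheme. All Schubert varieties of $G/P$ are Cohen--Macaulay if and only if one of the following conditions holds.
\begin{enumerate}
\item All marked roots have the same height.
\item $G=\SL_n$, the marked roots have exactly two different heights, and the smaller height is attained at a single root, which is an end of the Dynkin diagram.
\end{enumerate}
\end{theorem}

\begin{proof}
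We first prove sufficiency. In case (1) we have $X_w^P\simeq X_w$, which is Cohen--Macaulay by \cite[Corollary 3.4.4]{BK}.

In case (2) let $\alpha$ be the end root. We may assume that $q_\alpha=1$ and that $q_\delta=q$ for all other marked roots $\delta$. The image $Y$ of $X_w$ in $G/P^\alpha\simeq\PP^{n-1}$ is a linear subspace. Let $X'$ be the base change of $X_w\to Y$ along $F_q:Y\to Y$. It is a closed subscheme of $\prod_{\delta\text{ marked}}G/P^\delta$ with the same points as $X^P_w$. As $Y$ is smooth, $X'$ is finite and flat over $X_w$, hence it is Cohen--Macaulay. The map $X_w\to Y$ is smooth on the open cell, so $X'$ is generically reduced. Therefore $X'$ is reduced, and $X'=X^P_w$.

Now assume that all Schubert varieties are Cohen--Macaulay and that (1) fails. By Corollary \ref{cor:triple}, the heights of an $A_3$-triple never satisfy condition (a) or (b) of Lemma \ref{lem:SL4}. Call two marked roots \emph{consecutive} if there is no other marked root on the path joining them in the Dynkin diagram. Since (1) fails, there are consecutive roots with different heights.

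Let $\alpha,\delta$ be any consecutive roots with $h(\alpha)<h(\delta)$. We claim that no node $\nu\neq\delta$ on the path from $\alpha$ to $\delta$ has a neighbor off this path. Suppose $\gamma_1$ is such a neighbor. Let $\gamma_2$ be the sum of the nodes from $\alpha$ to $\nu$, and let $\gamma_3$ be the sum of the remaining nodes of the path. This is an $A_3$-triple with $h(\gamma_2)=h(\alpha)$ and $h(\gamma_3)=h(\delta)$. It satisfies (a), a contradiction.

In particular, the lower one of two consecutive roots with different heights is an end of the diagram. It follows that all marked roots which are not ends have the same height $h_0$.

Suppose $G=\SL_n$. If only the two ends are marked, then (2) holds. Otherwise every marked end has height at most $h_0$, and at least one has smaller height. If both ends had height smaller than $h_0$, then the $A_3$-triple formed by the first end, the sum of the interior nodes, and the second end would satisfy (b). Hence (2) holds.

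Suppose $G$ is of type $D$ or $E$, with branch node $\nu$. Take consecutive roots $\alpha,\delta$ with $h(\alpha)<h(\delta)$. By the claim, $\alpha$ is an end and $\delta$ lies on the path from $\alpha$ to $\nu$, possibly with $\delta=\nu$. Let $\mu$ be the sum of the nodes of this path other than $\alpha$. Then $h(\alpha)<h(\mu)=h_0$. Let $\gamma,\gamma'$ be the two neighbors of $\nu$ off the path. If $h(\gamma)<h_0$, then the $A_3$-triple $(\alpha,\mu,\gamma)$ satisfies (b). If $h(\gamma)\geq h_0$, then the $A_3$-triple $(\mu+\gamma',\alpha,\mu+\gamma)$ satisfies (a). So this case does not occur.
\end{proof}

\section{Normal Schubert varieties in type $A$}\label{sec:A}

The rings of Lemma \ref{lem:toric} are not normal, and their normalizations are toric, hence Cohen--Macaulay. So the previous section says nothing about the varieties $N^P_w$.

\subsection{A family of normal Schubert varieties}

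Let $q>1$ be a power of $p$, and let $n=b+s+c$ with $b,s,c\geq1$. Consider the homogeneous space
\[
\Fl_q(b,s,c)=\{(V,V')\ :\ V,V'\subset\kk^n,\ \dim V=b,\ \dim V'=b+s,\ F_q(V)\subset V'\}.
\]
It equals $\SL_n/P$, where the $b$-th and the $(b+s)$-th simple roots are marked, with $q_\alpha=1$ and $q_\alpha=q$ respectively. Define
\[
X_q(b,s,c)=\{(V,V')\in\Fl_q(b,s,c)\ :\ \dim(V\cap E_b)\geq b-1,\ E_b\subset V'\}.
\]
The same conditions define an irreducible $B$-stable subvariety of the ordinary flag variety, and $X_q(b,s,c)$ is its image under $\varphi$. So it is a Schubert variety.

\begin{theorem}\label{thm:normal}
Let $b,s\geq2$ and $c\geq1$. The Schubert variety $X_q(b,s,c)$ is normal, of dimension $sc+s+b-1$. It is Cohen--Macaulay if and only if
\[
c\,(q-1)<s .
\]
If $c(q-1)\geq s$, then its depth at the $B$-fixed point equals $sc+s$.
\end{theorem}

\begin{proof}
The non-normal locus and the non-Cohen--Macaulay locus are closed and $B$-stable. If non-empty, they contain the unique $B$-fixed point $(E_b,E_{b+s})$. So we may work in the standard chart around this point. There $V$ is the graph of a matrix $M:E_b\to\kk^s\oplus\kk^c$ of rank at most one, and $V'/E_b$ is the graph of a matrix $S:\kk^s\to\kk^c$.

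On the ordinary Schubert variety let $\sigma$ denote the second matrix. There we can write $M=(x,z)\otimes y$ with $x\in\kk^s$, $y\in\kk^b$ and $z=\sigma x\in\kk^c$. By ($*$), the coordinate ring of our chart is
\[
A=\kk[\,x_iy_j,\ z_ky_j,\ S_{ki}\,]\subset\kk[x,y,\sigma],\qquad S_{ki}=\sigma_{ki}^q .
\]

Consider the complete intersection
\[
R=\kk[x,z,S]\Big/\Big(z_k^q-\sum_{i=1}^sS_{ki}x_i^q\ :\ k=1,\dots,c\Big).
\]
It is a free $\kk[x,S]$-module with basis $z^a$, $a\in\{0,\dots,q-1\}^c$. The map $\Spec R\to\Spec\kk[x,S]$ is a homeomorphism. Differentiating the equations with respect to the $S_{ki}$, we see that $\Spec R$ is smooth wherever $x\neq0$. The locus $x=0$ has codimension $s\geq2$. By Serre's criterion $R$ is a normal domain. The natural map $R\to\kk[x,\sigma]$ is finite and both rings have the same dimension, so it is injective.

Grade $R$ by $\deg x_i=\deg z_k=1$ and $\deg S_{ki}=0$. Then
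\[
A=\bigoplus_{d\geq0}R_d\otimes\kk[y]_d .
\]
This is the ring of invariants of an action of $\mathbb G_m$ on the normal domain $R[y]$. Hence $A$ is normal.

To find the depth we use the K\"unneth argument for Segre products, as in \cite[Chapter 4]{GW}. For $j\geq0$ put
\[
M_j=\bigoplus_{d\in\Z}\kk[x]_{d-j}\otimes\kk[y]_d=\bigoplus_{d\in\Z}H^0\big(\PP^{s-1}\times\PP^{b-1},\OO(d-j,d)\big).
\]
Here $M_0$ is the Segre ring, of dimension $s+b-1$, and $M_j$ is a finite $M_0$-module. The basis $z^a$ gives an isomorphism of $\kk[S]\otimes M_0$-modules
\begin{equation}\label{eq:decomposition}
A\simeq\bigoplus_{a\in\{0,\dots,q-1\}^c}\kk[S]\otimes M_{|a|},\qquad |a|=a_1+\dots+a_c .
\end{equation}
In particular $\dim A=sc+s+b-1$.

Let $\mathfrak m$ be the irrelevant ideal of $M_0$. The groups $H^i_{\mathfrak m}(M_j)$ vanish for $i\leq1$, and for $i\geq2$ we have
\[
H^i_{\mathfrak m}(M_j)=\bigoplus_{d\in\Z}H^{i-1}\big(\PP^{s-1}\times\PP^{b-1},\OO(d-j,d)\big).
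\]
For $2\leq i<s+b-1$ only two K\"unneth components can contribute. The first is
\[
H^0(\PP^{s-1},\OO(d-j))\otimes H^{b-1}(\PP^{b-1},\OO(d)).
\]
It vanishes, since we cannot have both $d\geq j$ and $d\leq-b$. The second is
\[
H^{s-1}(\PP^{s-1},\OO(d-j))\otimes H^0(\PP^{b-1},\OO(d)).
\]
It is non-zero exactly when $0\leq d\leq j-s$. Thus $M_j$ has depth $s+b-1$ if $j<s$, and depth $s$ if $j\geq s$. The largest value of $|a|$ in \eqref{eq:decomposition} is $c(q-1)$, and the theorem follows.
\end{proof}

\begin{example}\rm\label{ex:small}
For $q\geq3$ the Schubert variety $X_q(2,2,1)$ for $\SL_5$ is a normal fivefold with a point of depth $4$. For every $q$, including $q=2$, the Schubert variety $X_q(2,2,2)$ for $\SL_6$ is normal of dimension $7$ and has a point of depth $6$. For $X_q(b,2,2)$ this depth remains $6$, while the dimension is $b+5$.
\end{example}

\subsection{Typical Schubert varieties}

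The Schubert varieties of $\Fl_q(b,s,c)$ are indexed by the words with $b$ letters $0$, $s$ letters $1$ and $c$ letters $2$. At the $T$-fixed point of the open cell, $V$ is spanned by the $e_i$ in the positions of $0$, and $V'$ by the $e_i$ in the positions of $0$ and $1$. For example, $X_q(2,2,2)$ has the word $102210$.

\begin{corollary}\label{cor:most}
If the word of a Schubert variety of $\Fl_q(b,s,c)$ contains the consecutive letters $102210$, then its normalization is not Cohen--Macaulay. If $b,s,c\geq\varepsilon n$ with $\varepsilon>0$, then the proportion of Schubert varieties with a Cohen--Macaulay normalization is at most
\[
(n+1)^2(1-\varepsilon^6)^{\lfloor n/6\rfloor}.
\]
\end{corollary}

\begin{proof}
Let $J$ consist of the five simple roots which permute the six positions. Write the permutation as $uy$ with $u\in W_J$ and $y$ shortest in $W_Jy$. The word of $y$ has $001122$ in these positions. So in Proposition \ref{prop:levi} we have $L'/P'=\Fl_q(2,2,2)$ and $X^{P'}_u=X_q(2,2,2)$. By Theorem \ref{thm:normal}, our Schubert variety has an open subset which is normal and not Cohen--Macaulay. This proves the first assertion.

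For the second, choose $n$ letters independently, with probabilities $b/n$, $s/n$, $c/n$. The probability that none of $\lfloor n/6\rfloor$ disjoint blocks reads $102210$ is at most $(1-\varepsilon^6)^{\lfloor n/6\rfloor}$. There are at most $(n+1)^2$ possible triples of letter counts, and $(b,s,c)$ is the most likely one. Conditioning on it gives the uniform distribution on our words, and the bound follows.
\end{proof}

\section{Terminal singularities in type $D$}\label{sec:D}

In characteristic zero terminal singularities are Cohen--Macaulay. We now use Theorem \ref{thm:canonical} to show that this implication fails for normalized Schubert varieties.

Let $G=\Spin_{2n}$ with $n\geq4$. As in \cite[Planche IV]{Bou}, the simple roots are $\alpha_i=\epsilon_i-\epsilon_{i+1}$ for $i<n$ and $\alpha_n=\epsilon_{n-1}+\epsilon_n$. We index reflections, weights and line bundles accordingly. Mark the two spinor roots only, with
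\[
h(\alpha_n)=0,\qquad h(\alpha_{n-1})=1 .
\]
Let
\[
w=(s_2s_3\cdots s_{n-1})(s_1s_2\cdots s_{n-2})\,s_n\,s_{n-1}.
\]

\begin{theorem}\label{thm:terminal}
The variety $N=N^P_w$ has dimension $2n-2$. It is locally factorial and it is not Cohen--Macaulay. It has terminal singularities if and only if $n\geq p+2$, and in that case $-K_N$ is ample.
\end{theorem}

\begin{proof}
The roots $\beta_i$ of the given word are, in this order,
\[
\epsilon_2-\epsilon_3,\ \dots,\ \epsilon_2-\epsilon_n,\qquad \epsilon_1-\epsilon_3,\ \dots,\ \epsilon_1-\epsilon_n,\qquad\epsilon_1+\epsilon_2,\qquad\epsilon_1-\epsilon_2 .
\]
They are positive, so the word is reduced, of length $\ell=2n-2$. We have
\[
w\omega_n=\tfrac12(-1,-1,1,\dots,1),\qquad w\omega_{n-1}=\tfrac12(-1,1,1,\dots,1).
\]
All $\beta_i$ with $i<\ell$ pair negatively with $w\omega_n=ws_{n-1}\omega_n$. So $w_1=ws_{n-1}$ belongs to $W^{Q_1}$, and the factorization of Section \ref{sec:canonical} is $w=w_1\cdot s_{n-1}$. Thus $q(i)=1$ for $i<\ell$, and $q(\ell)=p$.

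Write the quadratic space as $E\oplus E^*$, where $E$ is the maximal isotropic subspace fixed by $P^{\alpha_n}$. The variety $G/P_\red$ consists of the pairs $(U,U')$ of maximal isotropic subspaces with $\dim(U\cap U')=n-1$ and $U$ in the family of $E$. The subspaces $U'$ with $\dim(U'\cap E)=n-1$ form a $B$-stable projective space $\PP^{n-1}$, which contains the $T$-fixed point of weight $w\omega_{n-1}$. Its preimage in $G/P_\red$ is a $\PP^{n-1}$-bundle over $\PP^{n-1}$. By dimension, this preimage is $X_w$. In particular $X_w$ has exactly two Schubert divisors. Deleting the first or the last letter of the word gives an element of $W^P$ of length $\ell-1$, so these divisors are $D_1$ and $D_\ell$.

Theorem \ref{thm:canonical} gives the following coefficients of $\partial_iZ^P$, where $3\leq j\leq n$. The last column is explained below.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c}
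\beta_i&-K_{Z^P}&f^*\LL_n&f^*\LL_{n-1}&K_{Z^P}-f^*K_N\\ \hline
\epsilon_2-\epsilon_j&n+4-j-p&1&0&j-3\\
\epsilon_1-\epsilon_j&n+3-j+p&1&p&j-2\\
\epsilon_1+\epsilon_2&2&1&0&n-1-p\\
\epsilon_1-\epsilon_2&2&0&1&0
\end{array}
\]
Pushing forward to $N$, we see that $\LL_n$ has the class $D_1$ and $\LL_{n-1}$ has the class $D_\ell$. So both generators of the class group are Cartier, and $N$ is locally factorial. Moreover
\[
-K_N=(n+1-p)D_1+2D_\ell .
\]
This divisor is ample if $n\geq p$, because $N\to G/P^{\alpha_n}\times G/P^{\alpha_{n-1}}$ is finite. Pulling it back to $Z^P$ gives the last column of the table. The exceptional divisors correspond to all the $\beta_i$ except $\epsilon_2-\epsilon_3$ and $\epsilon_1-\epsilon_2$. Their discrepancies are all positive if and only if $n\geq p+2$. As $Z^P$ is smooth, this is equivalent to $N$ being terminal.

It remains to show that $N$ is not Cohen--Macaulay. Consider the chart of $X_w$ in which $U$ is the graph of an alternating form $\Omega$ on $E$, and $U'=H\oplus H^\perp$ for the hyperplane $H=\ker\sigma\subset E$, where $\sigma=e_n^*+\sum_{i<n}t_ie_i^*$. The intersection $U\cap U'$ is isomorphic to the radical of $\Omega|_H$. So it has dimension $n-1$ exactly when $\Omega=\sigma\wedge\sum_{i<n}x_ie_i^*$ for some $x_i$. The chart is therefore $\Spec\kk[x,t]$. By ($*$), the corresponding ring for $X^P_w$ is generated by
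\[
x_i,\qquad u_{ij}=x_it_j-x_jt_i,\qquad t_i^p\qquad(1\leq i,j\leq n-1).
\]
Let $A\subset\kk[x,t]$ be its normalization. The derivation $\xi=\sum x_i\,\partial/\partial t_i$ kills all the generators, hence their fraction field, hence $A$.

Suppose that $A$ is Cohen--Macaulay. The map $\Spec\kk[x,t]\to\Spec A$ is a homeomorphism. So the ideal $(x_1,x_2)A$ has height two and a unique minimal prime, which does not contain $x_3$. By unmixedness, $x_3$ is not a zero divisor modulo this ideal. The identity
\[
x_3u_{12}=x_2u_{13}-x_1u_{23}
\]
then gives $u_{12}=x_1g_1+x_2g_2$ with $g_1,g_2\in A$. Reducing modulo $x_2$ in $\kk[x,t]$, we find $g_1=t_2+x_2g$ for some polynomial $g$. Therefore
\[
0=\xi(g_1)=x_2\,(1+\xi(g)).
\]
This is impossible, since $\xi(g)$ vanishes at $x=0$.
\end{proof}

\begin{remark}\rm
The ring $A$ is the ring of invariants of a linear action of the group scheme $\alpha_p$. Singularities of such quotients were studied in \cite{TY}. The three-term identity used above is the standard way to show that modular vector invariants are not Cohen--Macaulay, see \cite{CGHSW}. What is new in Theorem \ref{thm:terminal} is that these singularities occur on normalized Schubert varieties. For $n=p+2$ the dimension is $2p+2$, as for the cones of \cite{To} with $p\geq3$.
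\end{remark}

\section{Remarks}

\subsection{Rational resolutions}
For ordinary Schubert varieties the resolution $Z\to X_w$ is rational: the higher direct images of the structure sheaf and of the canonical sheaf vanish. A normal variety with such a resolution is Cohen--Macaulay \cite[Lemma 3.4.2]{BK}. So the non-Cohen--Macaulay varieties of Theorems \ref{thm:normal} and \ref{thm:terminal} admit no rational resolution at all. In particular the resolution of Section \ref{sec:canonical} is not rational in general.

\subsection{What remains open}
Section \ref{sec:canonical} applies to all types, but Theorem \ref{thm:classification} is proved only for simply laced groups. Other types have further exceptions. For instance, the proof of sufficiency applies without change to the symplectic group when the root of smaller height is the one for which $G/P^\alpha$ is a projective space. We do not know the complete list. We also do not know a combinatorial criterion which decides, for an arbitrary $w$, whether $X^P_w$ or $N^P_w$ is Cohen--Macaulay.

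\end{document}
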